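\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Pb{{\mathbb P}}
\def\ib{{\mathbf i}}
\def\FF{{\mathcal F}}
\def\FB{{\mathbf F}}
\def\EE{{\mathcal E}}
\def\LL{{\mathcal L}}
\def\MM{{\mathcal M}}
\def\NN{{\mathcal N}}
\def\OO{{\mathcal O}}
\def\Aut{\mathrm{Aut}}
\def\Bim{\mathrm{Bim}}
\def\Pic{\mathrm{Pic}}
\def\Alb{\mathrm{Alb}}
\def\Cr{\mathrm{Cr}}
\def\DD{\mathrm{D}}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{sect}[thm]{}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Projective bundles and the Jordan property]{Projective bundles, torus actions and the Jordan property}
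\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E07, 32J27, 32M05, 14K05}
\keywords{complex tori, K\"ahler manifolds, theta groups, Jordan property}

\begin{abstract}
We determine all $\C\Pb^1$-bundles over complex tori whose group of bimeromorphic automorphisms is not Jordan, answering a question of Bandman and Zarhin. More generally, we solve this problem for all $\C\Pb^1$-fibrations, and for all projectivized sums of line bundles, over any compact K\"ahler manifold with pseudoeffective canonical bundle.
\end{abstract}

\maketitle

\section{Introduction}

\begin{sect}
All manifolds below are complex, compact and connected. For a manifold $X$ we denote by $\Bim(X)$ its group of bimeromorphic automorphisms, by $\Aut^0(X)$ the identity component of its group of biholomorphic automorphisms, by $\C(X)$ its field of meromorphic functions and by $\dim_a(X)$ its algebraic dimension. A {\sl $\C\Pb^1$-fibration} is a surjective holomorphic map of manifolds with general fiber $\C\Pb^1$. Following Popov \cite{Popov}, one calls a group {\sl Jordan} if its finite subgroups have normal abelian subgroups of uniformly bounded index.

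Zarhin \cite[Th.~1.9]{Z2} proved that $\Bim(X\times\C\Pb^1)$ is not Jordan if $X$ is a complex torus with $\dim_a(X)>0$; he had treated abelian varieties in \cite{Z1}. He obtained the same conclusion for $\Pb(\mathbf 1_X\oplus\FF)$ when the line bundle $\FF$ is, modulo $\Pic^0(X)$, the pullback of a line bundle on an abelian variety \cite[Th.~1.10 and 1.12]{Z2}. In the other direction, $\Bim(Y)$ is known to be Jordan for a $\C\Pb^1$-bundle $Y$ over a torus $X$ if $Y$ has no meromorphic section (Shramov \cite{Sh}; see Bandman and Zarhin \cite{BZ1} for the projective case) or if $\dim_a(X)=0$ \cite{BZ2}. The remaining $\C\Pb^1$-bundles over tori are the subject of an open question in the survey of Bandman and Zarhin \cite[Introduction, Summary, item 9]{BZ3}; see also \cite[Question~5.10]{Sh} and \cite[Remark~1.5]{PS3}.

Our purpose is to replace Zarhin's sufficient conditions by a necessary and sufficient one. We state it first over tori and then over general K\"ahler bases.
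\end{sect}

\begin{sect}\label{notation}
We write $\mathbf 1_X$ for the trivial line bundle on $X$. To a collection $\FB=(\FF_1,\dots,\FF_r)$ of $r\ge1$ holomorphic line bundles on $X$ we attach the $\C\Pb^r$-bundle of lines
$$Y_{\FB}=\Pb(\mathbf 1_X\oplus\FF_1\oplus\dots\oplus\FF_r).$$
If $\FB$ consists of one bundle $\FF$, we write $Y_{\FF}$.

Let $X=V/L$ be a complex torus. It has a largest quotient $A$ that is an abelian variety, and $\dim(A)=\dim_a(X)$ \cite[Ch.~2, Sect.~6]{BL}. Let $U\subset V$ be the Lie algebra of the kernel of $X\to A$. The Appell--Humbert theorem attaches to each line bundle on $X$ a Hermitian form $H$ on $V$, and we put
$$U^{\perp}_H=\{v\in V\mid H(v,u)=0\ \ \forall u\in U\}.$$
\end{sect}

\begin{thm}\label{tori}
Let $X$ be a complex torus.
\begin{itemize}
\item[(i)] Let $\FF$ be a line bundle on $X$ with Hermitian form $H$. Then $\Bim(Y_{\FF})$ is Jordan if and only if $U_H^{\perp}\subset U$, and this happens if and only if
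\begin{equation}\label{rank}
\rk(H)=\rk(H|_U)+2\dim_a(X).
\end{equation}
\item[(ii)] If a $\C\Pb^1$-fibration $Y\to X$ is not bimeromorphic over $X$ to any $Y_{\FF}$, then $\Bim(Y)$ is Jordan.
\item[(iii)] Let $\FF_1,\dots,\FF_r$ be line bundles on $X$ with Hermitian forms $H_1,\dots,H_r$. Then $\Bim(Y_{\FB})$ is Jordan if and only if $\bigcap_i U_{H_i}^{\perp}\subset U$.
\end{itemize}
\end{thm}

The results of \cite{Z2} quoted above are the case $U_H^\perp=V\neq U$ of (i). Since $\rk(H)\le\dim(X)$, we also get the following.

\begin{cor}\label{half}
If $X$ is a complex torus with $2\dim_a(X)>\dim(X)$, then $\Bim(Y_{\FF})$ is non-Jordan for every line bundle $\FF$ on $X$.
\end{cor}

Both answers occur among the bundles that were left open.

\begin{ex}\label{exJ}
Let $L\subset\C^2$ be the lattice with basis
$$e_1=(1,0),\quad e_2=(\ib,0),\quad e_3=(0,1),\quad e_4=(\sqrt2,\ib),$$
and let $X=\C^2/L$. The imaginary part of a Hermitian form $au_1\bar v_1+bu_1\bar v_2+\bar bu_2\bar v_1+cu_2\bar v_2$ takes the values $-a$, $\IM b$ and $a\sqrt2+\IM b$ on the pairs $(e_1,e_2)$, $(e_1,e_3)$ and $(e_2,e_4)$. If these are integers then $a=0$, so $X$ is not projective. The second coordinate maps $X$ onto $\C/\Z[\ib]$. Hence $\dim_a(X)=1$ and $U=\C\times\{0\}$.

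The form $H=u_1\bar v_2+u_2\bar v_1$ has integral imaginary part on $L$, so it is the form of a line bundle $\FF$. It satisfies \eqref{rank}, and therefore $\Bim(Y_{\FF})$ {\sl is} Jordan. The external tensor powers of $\FF$ on the tori $X^k$ also satisfy \eqref{rank}. Thus the strict inequality in Corollary \ref{half} cannot be relaxed, for any value of $\dim_a(X)\geq 1$.
\end{ex}

\begin{ex}\label{exNJ}
Let $\FF'$ be the pullback of this $\FF$ to the product of $X$ and an elliptic curve. By Corollary \ref{half}, $\Bim(Y_{\FF'})$ is {\sl not} Jordan. The manifold $Y_{\FF'}$ is not bimeromorphic to any of the non-Jordan examples of \cite{Z2} (Remark \ref{new}).
\end{ex}

\begin{sect}
Now let $X$ be a K\"ahler manifold whose canonical bundle $K_X$ is pseudoeffective. Then $X$ is not uniruled, and so $\Aut^0(X)$ is a complex torus, possibly of dimension $0$ \cite[Prop.~5.10]{Fu}. Conversely, by a theorem of Ou \cite{Ou}, every non-uniruled K\"ahler manifold has pseudoeffective canonical bundle. Our proofs do not use Ou's theorem, but it shows that the results below cover {\sl all} non-uniruled K\"ahler bases.

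A {\sl model} of $X$ is a K\"ahler manifold bimeromorphic to $X$. We call $X$ {\sl adapted} if the indices $[G:G\cap\Aut^0(X)]$ are bounded as $G$ runs through the finite subgroups of $\Bim(X)$. A torus $V/L$ is adapted, because its bimeromorphic automorphisms are affine and the finite subgroups of $\mathrm{GL}(L)$ have bounded order. In general we have the following auxiliary result.
\end{sect}

\begin{thm}\label{adapted}
Every K\"ahler manifold with pseudoeffective canonical bundle has an adapted model.
\end{thm}

\begin{defn}\label{adm}
A collection $\FB=(\FF_1,\dots,\FF_r)$ of line bundles on $X$ is {\sl admissible} if there is a complex subtorus $S\subset\Aut^0(X)$ such that
\begin{itemize}
\item[(a)] $S$ acts nontrivially on the field $\C(X)$;
\item[(b)] for all $s\in S$ and all $i$, the bundle $s^*\FF_i\otimes\FF_i^{-1}$ has a nonzero meromorphic section.
\end{itemize}
\end{defn}

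The next two theorems are our main results. Theorem \ref{tori} is their special case.

\begin{thm}\label{split}
Let $X$ be an adapted K\"ahler manifold with pseudoeffective $K_X$, and let $\FB$ be a collection of $r\geq 1$ line bundles on $X$. The following conditions are equivalent.
\begin{itemize}
\item[(i)] $\Bim(Y_{\FB})$ is not Jordan.
\item[(ii)] $\FB$ is admissible.
\item[(iii)] For all but finitely many primes $\ell$, the group $\Bim(Y_{\FB})$ contains the Heisenberg group of order $\ell^3$.
\end{itemize}
\end{thm}

\begin{thm}\label{conic}
Let $Y\to X$ be a $\C\Pb^1$-fibration over a K\"ahler manifold with pseudoeffective $K_X$, and let $X'$ be an adapted model of $X$. Then $\Bim(Y)$ is not Jordan if and only if $Y$ is bimeromorphic, over the base, to $Y_{\FF}$ for an admissible line bundle $\FF$ on $X'$.
\end{thm}

In particular, we can say exactly for which such bases the conclusion of \cite[Th.~1.9]{Z2} holds.

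\begin{cor}\label{product}
Let $X$ be a K\"ahler manifold with pseudoeffective $K_X$, and let $r\ge1$. Then $\Bim(X\times\C\Pb^r)$ is not Jordan if and only if $X$ has a model $X'$ such that $\Aut^0(X')$ acts nontrivially on $\C(X')$.
\end{cor}

Prokhorov and Shramov \cite[Th.~1.4]{PS3} showed that a non-projective uniruled K\"ahler threefold with non-Jordan $\Bim$ is bimeromorphic to the projectivization of some rank $2$ vector bundle over a two-dimensional torus of algebraic dimension $1$. We complete this to a classification.

\begin{cor}\label{three}
Let $Y$ be a non-projective K\"ahler threefold. Then $\Bim(Y)$ is not Jordan if and only if $Y$ is bimeromorphic to $Y_{\FF}$, where $\FF\in\Pic^0(X)$ and $X$ is a two-dimensional complex torus with $\dim_a(X)=1$.
\end{cor}

We do not classify non-split projective bundles with fibers of dimension at least $2$.

The idea of twisting by line bundles with sections in order to embed theta groups into $\Bim$ is Zarhin's \cite{Z1,Z2}. The reduction of Theorem \ref{conic} to Theorem \ref{split} rests on a fixed point lemma of Shramov \cite{Sh}, an analytic counterpart of \cite{BZ1}. For projective manifolds Theorem \ref{adapted} goes back to Hanamura \cite{Ha} and Prokhorov--Shramov \cite{PS1}; see also Xu \cite{Xu}, who applies such results to non-Jordan groups, and Golota \cite{Go} for K\"ahler threefolds. Our proof of it follows the strategy of \cite{PS1,Go}, with the divisorial Zariski decomposition in place of minimal models. The main new steps are the construction of suitable twists for every admissible collection and the proof of the Jordan property for all other collections.

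Here is the plan of the paper. Section \ref{prel} collects facts about groups and bundles. In Section \ref{actions} we study line bundles on a manifold with a torus action. Heisenberg groups are constructed in Section \ref{theta}, and the proof of Theorem \ref{split} is completed in Section \ref{jordan}. Theorem \ref{conic} is proven in Section \ref{fibrations}, and Theorem \ref{tori} and Corollary \ref{three} in Section \ref{overtori}. Section \ref{models} contains the proof of Theorem \ref{adapted}; it is independent of the other results and is not needed for Theorem \ref{tori}.

\section{Preliminaries}\label{prel}

\begin{sect}\label{groups}
To prove that a group is Jordan, it is enough to find abelian subgroups of bounded index in its finite subgroups, since one may then intersect their conjugates. By Minkowski's theorem, the finite subgroups of $\mathrm{GL}_n(\Q)$ have bounded order. The same is therefore true for the automorphism group of a finitely generated abelian group. A finite subgroup of a complex torus $T$ is generated by $2\dim(T)$ elements.

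The Cremona group $\Cr_r=\Bim(\C\Pb^r)$ is Jordan by Prokhorov--Shramov \cite{PS2} and Birkar \cite{Bi}; for $r=1$ this is classical. Fix $J_r$ such that every finite subgroup of $\Cr_r$ has an abelian subgroup of index at most $J_r$.
\end{sect}

\begin{lem}\label{cremona}
Suppose that a group $\Delta\subset\Cr_r$ has a central subgroup $\Delta_0$ of finite index that lies in the group $(\C^*)^r$ of diagonal transformations. Then $\Delta$ has an abelian subgroup of index at most $J_r$.
\end{lem}

\begin{proof}
Let $D$ be the identity component of the Zariski closure of $\Delta_0$ in $(\C^*)^r$. Commuting with a given birational map is a Zariski closed condition on $(\C^*)^r$. Hence $D$ is a central subgroup of the group $\Delta D$, of some finite index $n$. The transfer $\Delta D\to D$, $\gamma\mapsto\gamma^n$, is a homomorphism, and its restriction to $D$ is surjective with finite kernel. So its kernel $B$ is finite and $\Delta D=BD$. If $B_0\subset B$ is abelian of index at most $J_r$, then $\Delta\cap B_0D$ is the required subgroup.
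\end{proof}

\begin{sect}\label{AH}
Let $S=V_S/L_S$ be a complex torus. The following facts may be found in \cite{Mum,BL} and \cite[Sect.~3, 4]{Z2}. The Lie algebra of $\hat S=\Pic^0(S)$ is the space of antilinear forms on $V_S$, and its lattice consists of the forms whose imaginary part is integral on $L_S$. The Hermitian forms of line bundles on $S$ are exactly those whose imaginary part is integral on $L_S\times L_S$. If $\LL$ has form $H$, then the homomorphism $S\to\hat S$, $s\mapsto s^*\LL\otimes\LL^{-1}$, has differential $v\mapsto H(v,\cdot)$. If the translations by $u,v\in V_S$ lift to $\LL$, then the commutator of their liftings is the scalar
\begin{equation}\label{commutator}
\exp(\pm2\pi\ib\,\IM H(u,v)),
\end{equation}
where the sign depends only on conventions.

One has $\LL\in\Pic^0(S)$ if and only if $H=0$. In this case the pullback of $\LL$ to $V_S$ has a holomorphic frame on which $L_S$ acts through a unitary character. We call such a frame {\sl flat}. Tensor products, duals and translates of flat frames are flat. By Liouville's theorem, a flat frame is unique up to a constant, and {\sl every holomorphic section of $\LL$ is a constant multiple of it}.
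\end{sect}

\begin{sect}\label{descent}
For a manifold $X$, let $\DD(X)\subset\Pic(X)$ be the group of line bundles with a nonzero meromorphic section. Multiplication by such sections shows that the bimeromorphic class of $Y_{\FB}$ depends only on the classes of the $\FF_i$ modulo $\DD(X)$. The pullback of a line bundle under a holomorphic map from $X$ to a projective manifold lies in $\DD(X)$: write the bundle as a ratio of two very ample ones.

Let $\pi:Y\to X$ be a projective bundle or a $\C\Pb^1$-fibration, with $X$ not uniruled. If $g\in\Bim(Y)$, then $\pi\circ g$ is constant on the general fiber of $\pi$, since otherwise the images of lines in the fibers would make $X$ uniruled. So there is a homomorphism
$$\Bim(Y)\to\Bim(X),\quad g\mapsto\bar g,\qquad \pi\circ g=\bar g\circ\pi .$$
\end{sect}

\begin{sect}
Let $\pi:Y=Y_{\FB}\to X$ be the projection. The total space of $\FF_1\oplus\dots\oplus\FF_r$ is an open subset of $Y$, and its $i$th coordinate $z_i$ is a meromorphic section of $\pi^*\FF_i$ on $Y$. For $a\in\Z_{\ge0}^r$ put $z^a=\prod z_i^{a_i}$ and $\FF^{-a}=\bigotimes\FF_i^{-a_i}$. A {\sl polynomial with values in} $\MM\in\Pic(X)$ is a finite sum
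$$\sum_a q_az^a,\qquad q_a\in \mathrm H^0(X,\MM\otimes\FF^{-a}).$$
It is a meromorphic section of $\pi^*\MM$. Put
$$\DD(Y/X)=\{\NN\in\Pic(X)\mid \pi^*\NN\in\DD(Y)\}.$$
\end{sect}

\begin{lem}\label{polynomials}
Every nonzero meromorphic section of $\pi^*\NN$ has the form $P/Q$, where $Q$ and $P$ are polynomials with values in $\MM$ and $\MM\otimes\NN$ for some $\MM\in\DD(Y/X)$. The group $\DD(Y/X)$ is generated by $\DD(X)$ and $\FF_1,\dots,\FF_r$.
\end{lem}

\begin{proof}
Every line bundle on $Y$ has the form $\OO(d)\otimes\pi^*\MM$, and $\pi_*\OO(d)=\bigoplus_{|a|\le d}\FF^{-a}$. So the polar divisor of the given section is defined by a nonzero polynomial $Q$ of degree at most $d$ with values in some $\MM$, and the product of the section and $Q$ is a polynomial $P$. Each of $P$, $Q$ has a nonzero coefficient. Hence $\MM$, $\MM\otimes\NN$, and therefore $\NN$, lie in the group generated by $\DD(X)$ and the $\FF_i$. Conversely, $\DD(Y/X)$ contains $\DD(X)$, and it contains $\FF_i$ because of the section $z_i$.
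\end{proof}

\section{Torus actions, Hermitian forms, meromorphic sections}\label{actions}

In Sections \ref{actions}--\ref{jordan}, $X$ is a K\"ahler manifold with pseudoeffective $K_X$, and $T$ is the torus $\Aut^0(X)$, written additively.

\begin{sect}
Let $A$ be the largest quotient of the Albanese torus $\Alb(X)$ that is an abelian variety, and let $\psi:X\to A$ be the natural map. Every holomorphic map from $X$ to an abelian variety factors through $\psi$. The kernel of $\Alb(X)\to A$ is connected, so $\psi^*$ embeds $\hat A$ into $\Pic^0(X)$ as a subtorus. By Subsection \ref{descent}, $\psi^*\hat A\subset\DD(X)$. There is a holomorphic homomorphism $\tau:T\to A$ with
$$\psi(t(x))=\psi(x)+\tau(t)\qquad\forall t\in T,\ x\in X.$$
Each line bundle $\MM$ on $X$ defines a holomorphic homomorphism
$$\phi_{\MM}:T\to\Pic^0(X),\qquad t\mapsto t^*\MM\otimes\MM^{-1}.$$
We use the same notation for line bundles $\NN$ on $A$, so that $\phi_{\psi^*\NN}=\psi^*\circ\phi_{\NN}\circ\tau$.

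Let $S\subset T$ be a subtorus, and let $o_x:S\to X$, $s\mapsto s(x)$, be the orbit map of a point $x$. Denote by $H_{\MM}$ the Hermitian form of $o_x^*\MM$ on $V_S$. Suppose that $\phi_{\MM}(S)\subset\psi^*\hat A$, and write $\phi_{\MM}|_S=\psi^*\circ\beta$ with $\beta:S\to\hat A$. The map $o_x$ is $S$-equivariant and $\psi\circ o_x=\psi(x)+\tau|_S$. Hence
$$s^*o_x^*\MM\otimes o_x^*\MM^{-1}\cong o_x^*\phi_{\MM}(s)\cong(\tau|_S)^*\beta(s)\qquad\forall s\in S.$$
Differentiating, we get
\begin{equation}\label{form}
H_{\MM}(u,v)=\langle d\beta(u),d\tau(v)\rangle\qquad\forall u,v\in V_S,
\end{equation}
where the brackets denote the value of an antilinear form on a vector of $V_A$.
\end{sect}

\begin{lem}\label{torsion}
There is an integer $e\ge1$ such that $\MM^e\in\psi^*\hat A$ for every element $\MM\in\DD(X)$ of finite order.
\end{lem}

\begin{proof}
Take an algebraic reduction of $X$ \cite[\S3]{Ue}. It consists of a modification $\mu:\tilde X\to X$ with $\tilde X$ smooth and a surjective holomorphic map $f:\tilde X\to Z$ onto a projective manifold, possibly a point, such that $f^*\C(Z)=\C(\tilde X)$. For each prime divisor $D\subset Z$ choose a component $\tilde D$ of $f^*D$ that maps onto $D$, and let $m_D$ be its multiplicity in $f^*D$. If $m_D>1$, then $D$ consists of critical values of $f$. So $m_D=1$ for all but finitely many $D$. Let $e_1=\prod_D m_D$, and let $e_2$ be the order of the torsion subgroup of $\mathrm H^2(Z,\Z)$.

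Suppose that $\MM^n\cong\mathbf 1_X$ and that $\sigma$ is a nonzero meromorphic section of $\mu^*\MM$. Then $\sigma^n=f^*h$ for some $h\in\C(Z)$, and $n\ord_{\tilde D}(\sigma)=m_D\ord_D(h)$ for all $D$. Thus $e_1\dv(h)=nD'$ for a divisor $D'$ on $Z$, and $e_1\dv(\sigma)=f^*D'$. The bundle $\OO(D')$ has finite order, so $\OO(e_2D')\in\Pic^0(Z)$. Therefore $\mu^*\MM^{e_1e_2}$ is the pullback of an element of $\Pic^0(\Alb(Z))$.

A meromorphic map from a manifold to a torus is holomorphic. Hence $\tilde X\to\Alb(Z)$ descends to $X$, and then it factors through $\psi$. Since $\mu^*$ is injective on $\Pic(X)$, we may take $e=e_1e_2$.
\end{proof}

\begin{lem}\label{subtorus}
Let $S\subset T$ be a subtorus and $\MM$ a line bundle on $X$.
\begin{itemize}
\item[(i)] $\phi_{\MM}(S)\subset\DD(X)$ if and only if $\phi_{\MM}(S)\subset\psi^*\hat A$.
\item[(ii)] If $\tau(S)=0$ and $\phi_{\MM}(S)\subset\DD(X)$, then $o_x^*\MM\in\Pic^0(S)$ for all $x\in X$.
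\item[(iii)] $S$ acts trivially on $\C(X)$ if and only if $\tau(S)=0$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Suppose that $\phi_{\MM}(S)\subset\DD(X)$. A torsion point $s\in S$ equals $es'$ for a torsion point $s'\in S$, so $\phi_{\MM}(s)=\phi_{\MM}(s')^e\in\psi^*\hat A$ by Lemma \ref{torsion}. Torsion points are dense in $S$ and $\psi^*\hat A$ is closed, whence $\phi_{\MM}(S)\subset\psi^*\hat A$. The converse holds because $\psi^*\hat A\subset\DD(X)$.

(ii) This follows from (i) and \eqref{form}.

(iii) If $\tau(S)\ne0$, then $S$ moves the pullback of a suitable rational function on $A$. Suppose that $\tau(S)=0$. A meromorphic function on $X$ is a ratio of two holomorphic sections of some $\MM\in\DD(X)$. Since $T$ preserves $\DD(X)$, part (ii) applies to $\MM$. By Subsection \ref{AH}, the ratio is constant on the orbit of every point at which the denominator does not vanish.
\end{proof}

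\section{Theta groups and Heisenberg groups}\label{theta}

In this section $X$ need not be adapted.

\begin{thm}\label{heis}
If $\FB$ is admissible, then $\Bim(Y_{\FB})$ contains the Heisenberg group of order $\ell^3$ for all but finitely many primes $\ell$.
\end{thm}

The proof uses twists of the $\FF_i$ that depend on $\ell$. They are supplied by the following lemma.

\begin{lem}\label{twist}
If $\FB$ is admissible, then there are a subtorus $S\subset T$ with $\tau(S)\ne0$, an integer $m\ge1$ and line bundles $\NN_1,\dots,\NN_r$ on $A$ such that
$$\phi_{\psi^*\NN_i}(s)=\phi_{\FF_i}(s)^m\qquad\forall s\in S,\ 1\le i\le r.$$
\end{lem}

\begin{proof}
Let $S_1$ be a subtorus as in Definition \ref{adm}. By Lemma \ref{subtorus}, $B:=\tau(S_1)\neq0$ and $\phi_{\FF_i}|_{S_1}=\psi^*\circ\beta_i$ for homomorphisms $\beta_i:S_1\to\hat A$. The image of
$$(\tau,\beta_1,\dots,\beta_r):S_1\to A\times\hat A^r$$
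is an abelian variety that projects onto $B$. By the Poincar\'e reducibility theorem, it contains an abelian subvariety $B'$ whose projection to $B$ is an isogeny. Let $S$ be the identity component of the preimage of $B'$ in $S_1$. Then $\tau(S)=B$, and on $V_S$ we have $d\beta_i=b_i\circ d\tau$, where $b_i:V_B\to V_{\hat A}$ is $\C$-linear and maps $L_B\otimes\Q$ into $L_{\hat A}\otimes\Q$.

Consider the sesquilinear form
$$h_i:V_B\times V_A\to\C,\qquad h_i(u,w)=\langle b_i(u),w\rangle .$$
Its imaginary part is rational on $L_B\times L_A$. By \eqref{form} and the surjectivity of $d\tau:V_S\to V_B$, its restriction to $V_B\times V_B$ is Hermitian. Choose an abelian subvariety $C\subset A$ with $V_A=V_B\oplus V_C$, and put
$$\tilde h_i(u+c,u'+c')=h_i(u,u'+c')+\overline{h_i(u',c)}\qquad(u,u'\in V_B,\ c,c'\in V_C).$$
This is a Hermitian form on $V_A$ that extends $h_i$, and its imaginary part is rational on $L_A\times L_A$. So for some $m\ge1$ each $m\tilde h_i$ is the form of a line bundle $\NN_i$ on $A$. We have $d\phi_{\NN_i}=mb_i$ on $V_B$. Therefore $\phi_{\NN_i}\circ\tau=m\beta_i$ on $S$, and it remains to apply $\psi^*$.
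\end{proof}

\begin{proof}[Proof of Theorem \ref{heis}]
Take $S$, $m$ and $\NN_i$ from Lemma \ref{twist}, and let $\LL$ be an ample line bundle on $A$. The form $H=H_{\psi^*\LL}$ on $V_S$ is the pullback of a positive definite form under $d\tau\neq0$. So there are $u,v\in L_S$ for which the integer $n=\IM H(u,v)$ is nonzero. Let $\ell$ be an odd prime that does not divide $mn$, and let $s,t\in S$ be the images of $u/\ell$ and $v/\ell$.

If a line bundle $\MM$ on $X$ satisfies $s^*\MM\cong\MM\cong t^*\MM$, then $s$ and $t$ lift to $\MM$. The commutator of the liftings is a scalar $\mathbf e(\MM)\in\C^*$ that does not depend on their choice. This scalar is multiplicative in $\MM$ and can be computed on $o_x^*\MM$. Since $\ell s=\ell t=0$, it is defined for $\MM=\psi^*\LL^{\ell}$, and \eqref{commutator} gives
\begin{equation}\label{nontrivial}
\mathbf e(\psi^*\LL^{\ell})=\exp(\pm2\pi\ib n/\ell)\ne1 .
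\end{equation}

Choose an integer $k$ with $1+km\equiv0\pmod\ell$, and put $\EE_i=\FF_i\otimes\psi^*\NN_i^k$. On $S$ we have $\phi_{\EE_i}=\phi_{\FF_i}^{\,1+km}$. Hence $s$ and $t$ lift to every $\EE_i$. If $\mathbf e(\EE_1)=1$, replace $\EE_1$ by $\EE_1\otimes\psi^*\LL^\ell$. By \eqref{nontrivial}, we now have $\mathbf e(\EE_1)\ne1$.

Rescale the liftings of $s$ and $t$ to each $\EE_i$ so that their $\ell$th powers, which are scalars, equal $1$. Together with the obvious liftings to $\mathbf 1_X$, they define automorphisms $\tilde s,\tilde t$ of
$$Y'=\Pb(\mathbf 1_X\oplus\EE_1\oplus\dots\oplus\EE_r)$$
with $\tilde s^\ell=\tilde t^\ell=1$. Their commutator is the fiberwise diagonal map with entries $1,\mathbf e(\EE_1),\dots,\mathbf e(\EE_r)$. It is nontrivial and commutes with $\tilde s$ and $\tilde t$. So $\tilde s$ and $\tilde t$ generate a nonabelian quotient of the Heisenberg group of order $\ell^3$, that is, the Heisenberg group itself. Finally, each $\EE_i\otimes\FF_i^{-1}$ is a pullback from $A$, so $Y'$ is bimeromorphic to $Y_{\FB}$ by Subsection \ref{descent}.
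\end{proof}

\section{Proofs of Theorem \ref{split} and Corollary \ref{product}}\label{jordan}

\begin{proof}[Proof of Theorem \ref{split}]
The implication (ii)$\Rightarrow$(iii) is Theorem \ref{heis}. Abelian subgroups of the Heisenberg group of order $\ell^3$ have index at least $\ell$, which gives (iii)$\Rightarrow$(i). It remains to assume that $\FB$ is not admissible and to prove that $\Bim(Y)$ is Jordan, where $Y=Y_{\FB}$.

Consider the closed complex subgroup
$$K=\{t\in T\mid\phi_{\FF_i}(t)\in\psi^*\hat A\ \ \forall i\}$$
and its identity component $S$, which has finite index in $K$. The torus $S$ satisfies condition (b) of Definition \ref{adm}, so it violates (a). By Lemma \ref{subtorus}(iii), $\tau(S)=0$. Lemmas \ref{polynomials} and \ref{subtorus}(ii) now give
\begin{equation}\label{flat}
o_x^*\MM\in\Pic^0(S)\qquad\forall\MM\in\DD(Y/X),\ x\in X.
\end{equation}

Let $G\subset\Bim(Y)$ be a finite subgroup and $\bar G$ its image in $\Bim(X)$. ``Bounded'' will mean bounded independently of $G$.

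\smallskip
{\bf Step 1.} {\sl After passing to a subgroup of bounded index, $\bar G\subset S$.}

Since $X$ is adapted, we may assume that $\bar G\subset T$. An element $g\in G$ pulls back meromorphic sections of $\pi^*\NN$ to meromorphic sections of $\pi^*\bar g^*\NN$. Hence $\bar G$ preserves $\DD(Y/X)$ and acts on $\DD(Y/X)/\DD(X)$. This abelian group is finitely generated by Lemma \ref{polynomials}, so by Subsection \ref{groups} we may assume that the action is trivial. Then for $t\in\bar G$ each $\phi_{\FF_i}(t)$ is an element of finite order in $\DD(X)$. By Lemma \ref{torsion}, $e\bar G\subset K$. Therefore
$$[\bar G:\bar G\cap S]\le e^{2\dim(T)}\,[K:S].$$

\smallskip
{\bf Step 2.} {\sl If $\bar G\subset S$, then $G$ has an abelian subgroup of index at most $J_r$.}

For $g\in G$, the pullback $g^*z_i$ is a nonzero meromorphic section of $\pi^*\bar g^*\FF_i$. By Lemma \ref{polynomials},
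\begin{equation}\label{PQ}
g^*z_i=P_{g,i}/Q_{g,i},
\end{equation}
where the coefficients of the polynomials $P_{g,i}$ and $Q_{g,i}$ are holomorphic sections of bundles from $\DD(Y/X)$. As $G$ is finite, there is a dense Zariski open $G$-stable subset $Y^\circ\subset Y$ on which $G$ acts holomorphically and freely, all $z_i$ are holomorphic, and no $Q_{g,i}$ vanishes.

Fix $x\in\pi(Y^\circ)$, and map $V_S$ to $X$ by $V_S\to S\xrightarrow{o_x}X$. By \eqref{flat}, we may choose flat frames for the bundles $o_x^*\FF_i$. They give an identification
$$V_S\times_XY=V_S\times\C\Pb^r .$$
Let $\Omega\subset V_S\times\C^r$ be the preimage of $Y^\circ$. It is open and nonempty. The group
$$\tilde G=\{(w,g)\in V_S\times G\mid w+L_S=\bar g\}$$
maps onto $G$ and acts on $\Omega$ by $(v,y)\mapsto(v+w,g(y))$.

The $i$th coordinate of $(v+w,g(y))$ is the value of $g^*z_i$ at $y$, expressed in the translate by $w$ of the chosen frame. This translate is a flat frame for $o_x^*\bar g^*\FF_i$. By \eqref{flat} and Subsection \ref{AH}, all coefficients in \eqref{PQ} are {\sl constant} in flat frames. So $(w,g)$ acts by
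$$(v,z)\mapsto(v+w,\gamma_{w,g}(z)),$$
where $\gamma_{w,g}$ is a rational self-map of $\C\Pb^r$ that does not depend on $v$. These maps preserve the projection of $\Omega$ to $\C^r$ and compose there according to the group law of $\tilde G$. Hence they are birational and define a homomorphism $\gamma:\tilde G\to\Cr_r$. Since $G$ acts freely on $Y^\circ$, the homomorphism
\begin{equation}\label{embed}
\tilde G\to V_S\times\Cr_r,\qquad(w,g)\mapsto(w,\gamma_{w,g})
\end{equation}
is injective.

The subgroup $L_S\times\{1\}$ is central and has finite index in $\tilde G$. Its image under $\gamma$ consists of diagonal transformations, given by the unitary characters of the flat frames. By Lemma \ref{cremona}, $\gamma(\tilde G)$ has an abelian subgroup of index at most $J_r$. The preimage of this subgroup in $\tilde G$ is abelian, because \eqref{embed} is injective. The image of that preimage in $G$ is abelian of index at most $J_r$.
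\end{proof}

\begin{proof}[Proof of Corollary \ref{product}]
A collection of trivial bundles on a model $X'$ is admissible exactly when $\Aut^0(X')$ acts nontrivially on $\C(X')$. If this holds for some model, apply Theorem \ref{heis}. If it holds for none, apply Theorem \ref{split} to an adapted model, which exists by Theorem \ref{adapted}.
\end{proof}

\section{$\C\Pb^1$-fibrations}\label{fibrations}

Let $\pi:Y\to X$ be a $\C\Pb^1$-fibration, and let $\Bim(Y)_\pi$ be the group of all $g\in\Bim(Y)$ with $\pi\circ g=\pi$. We use two facts proven by Shramov \cite[Sect.~3 and Lemma~4.1]{Sh}. A finite subgroup of $\Bim(Y)_\pi$ acts holomorphically and faithfully on a general fiber. If $\Bim(Y)_\pi$ has an element of finite order greater than $2$, then $Y$ contains two distinct prime divisors, each of which has degree $1$ on the general fiber. (They are swept out by the two fixed points on the fibers, which are distinguished by their multipliers $\zeta\ne\zeta^{-1}$.)

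\begin{lem}\label{two}
If $\Bim(Y)_\pi$ has an element of finite order greater than $2$, then $Y$ is bimeromorphic over $X$ to $Y_{\FF}$ for some line bundle $\FF$ on $X$.
\end{lem}

\begin{proof}
Let $D_0$ and $D_\infty$ be the two divisors. The coherent sheaf $\pi_*\OO_Y(D_\infty-D_0)$ is torsion free of rank $1$. Since $X$ is smooth, its double dual is a line bundle $\NN$. A generator of $\NN$ over a small open set $O\subset X$ is a section of that sheaf times a meromorphic function on $O$. It is thus a meromorphic function on $\pi^{-1}(O)$. On a general fiber this function has degree $1$, with zero on $D_0$ and pole on $D_\infty$. These functions glue to a meromorphic section of $\pi^*\NN^{-1}$. The section defines a meromorphic map $Y\dashrightarrow Y_{\NN^{-1}}$ over $X$ that is an isomorphism on general fibers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conic}]
Resolve the map $Y\dashrightarrow X'$ without changing its general fiber. We may then assume that $X=X'$. By Theorem \ref{split} and Lemma \ref{two}, it suffices to show that $\Bim(Y)$ is Jordan if $\Bim(Y)_\pi$ has no elements of finite order greater than $2$.

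Let $G\subset\Bim(Y)$ be finite. Since $X$ is adapted, we may assume that $\bar G\subset T=\Aut^0(X)$. The kernel $N$ of $G\to\bar G$ is a subgroup of $\mathrm{PGL}_2(\C)$ of exponent at most $2$, so it is abelian of order at most $4$. Its centralizer $C$ in $G$ has index at most $6$. All commutators in $C$ lie in the central subgroup $N$, so $[g^2,h]=[g,h]^2=1$ for $g,h\in C$. The center of $C$ thus contains $N$ and all squares. Its index in $C$ is at most $2^{2\dim(T)}$.
\end{proof}

\section{Complex tori and K\"ahler threefolds}\label{overtori}

\begin{proof}[Proof of Theorem \ref{tori}]
The torus $X$ is adapted and $K_X$ is trivial. So (ii) follows from Theorem \ref{conic}.

We have $T=X$, and $\tau=\psi$ is the quotient map $X\to A$. The Lie algebra of $\psi^*\hat A$ consists of the antilinear forms on $V$ that vanish on $U$, while $d\phi_{\FF_i}(v)=H_i(v,\cdot)$. By Lemma \ref{subtorus}(i), there is a largest subtorus satisfying condition (b) of Definition \ref{adm}, namely the identity component of $\bigcap_i\phi_{\FF_i}^{-1}(\psi^*\hat A)$. Its Lie algebra is $\bigcap_iU_{H_i}^\perp$. By Lemma \ref{subtorus}(iii), $\FB$ is admissible if and only if this space is not contained in $U$. Now Theorem \ref{split} gives (iii) and the first assertion of (i).

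To obtain \eqref{rank}, put $a=\dim_a(X)=\dim(V/U)$. We have
$$\dim U_H^\perp=a+\dim(U\cap\ker H),\qquad\dim(U\cap U_H^\perp)=\dim U-\rk(H|_U).$$
It follows that
$$\dim\frac{U_H^\perp}{U\cap U_H^\perp}+\dim\frac{\ker H}{U\cap\ker H}=2a+\rk(H|_U)-\rk(H).$$
Since $\ker H\subset U_H^\perp$, the left side vanishes if and only if $U_H^\perp\subset U$.
\end{proof}

\begin{rem}\label{new}
For $Y=Y_{\FF}$ over a torus $X$, the condition $U\subset\ker H$ is a bimeromorphic invariant of $Y$. Indeed, by Lemma \ref{subtorus}(i) it holds for the forms of all bundles in $\DD(X)$. By Lemma \ref{polynomials}, it therefore holds for $\FF$ if and only if it holds for all bundles in $\DD(Y/X)$. A bimeromorphic map between two such manifolds induces a biholomorphic map of the base tori, which respects both $U$ and $\DD(Y/X)$. The condition holds for all non-Jordan examples of \cite{Z2} and fails in Example \ref{exNJ}.
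\end{rem}

\begin{proof}[Proof of Corollary \ref{three}]
Sufficiency is a case of \cite[Th.~1.10]{Z2}, and also of Theorem \ref{tori}. Suppose that $\Bim(Y)$ is not Jordan. Then $Y$ is uniruled by \cite{Go}. The base $X$ of its maximal rationally connected fibration is a K\"ahler surface with $\mathrm H^0(X,K_X)\ne0$ \cite[Sect.~3]{PS3}. By Theorems \ref{adapted} and \ref{conic}, we may assume that $X$ is adapted and that $Y$ is bimeromorphic to $Y_{\FF}$ with $\FF$ admissible. The surface $X$ is not Moishezon, since otherwise $Y$ would be Moishezon and K\"ahler, hence projective.

Let $S\subset\Aut^0(X)$ be a subtorus with $\tau(S)\ne0$. Then $\dim_a(X)=1$, and $\psi(X)$ is a curve on which $S$ acts transitively. So $X$ is swept out by the $S$-translates of a fiber of $\psi$. If $\dim(S)=1$, then $X$ is an image of a product of two curves, which is impossible. Hence $\dim(S)\ge2$. A complex torus that acts faithfully has finite stabilizers, because a subtorus with a fixed point acts trivially on all jets at that point. So $X$ is a single $S$-orbit, and thus a complex torus.

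Let $H$ be the form of $\FF$. We have $H|_U=0$: otherwise the sum of $\pm H$ and the pullback of a large polarization of $A$ would be a polarization of $X$. By Theorem \ref{tori}(i), $\rk(H)\le1$, and together with $H|_U=0$ this gives $U\subset\ker H$. So $H$ is the pullback of the form of a line bundle $\MM$ on $A$. Then $\FF_0=\FF\otimes\psi^*\MM^{-1}$ lies in $\Pic^0(X)$, and $Y_{\FF}$ is bimeromorphic to $Y_{\FF_0}$.
\end{proof}

\section{Adapted models}\label{models}

\begin{sect}\label{zariski}
We use Boucksom's minimal multiplicities \cite[Sect.~3]{Bou}. For a pseudoeffective $(1,1)$-class $\alpha$ and a prime divisor $D$ on a K\"ahler manifold, there is a number $\nu(\alpha,D)\ge0$ with the following properties.
\begin{itemize}
\item[(a)] The function $\nu(\cdot,D)$ is homogeneous, subadditive and lower semicontinuous on the pseudoeffective cone. In particular, $\nu(\alpha,D)=\lim_{\varepsilon\to0+}\nu(\alpha+\varepsilon\beta,D)$ for every big class $\beta$.
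\item[(b)] $\nu(\alpha,D)$ is at most the generic Lelong number along $D$ of any closed positive current in $\alpha$. If $\alpha$ is big, it is the infimum of these numbers.
\item[(c)] Only finitely many prime divisors $D$ have $\nu(\alpha,D)>0$. If $E$ is an effective $\R$-divisor supported on them, then its class satisfies $\nu(\{E\},D)=\mult_DE$ for all $D$.
\end{itemize}
\end{sect}

\begin{sect}\label{mero}
A subset of a compact complex space is {\sl constructible} if it is a finite Boolean combination of closed analytic subsets. A map is constructible if its graph is; such a map is piecewise meromorphic. We use the following theorem of Pillay and Scanlon \cite[Sect.~2 and Th.~1.2]{PiS}, which extends results of Fujiki \cite{Fu}. {\sl A constructible set with a constructible group law has a subgroup of finite index that is constructibly isomorphic to a connected meromorphic group. Such a group is meromorphically an extension of a complex torus by a connected linear algebraic group.}
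\end{sect}

\begin{proof}[Proof of Theorem \ref{adapted}]
Let $n=\dim(X)\geq 1$, and let $\omega$ be a K\"ahler form on $X$. For a model $W$ of $X$, let $\Sigma(W)$ be the finite set of prime divisors $D$ with $\nu(K_W,D)>0$. Let $\Lambda(W)$ be the quotient of $\mathrm H^2(W,\Q)$ by the span of their classes.

\smallskip
{\bf Step 1.} {\sl $\Bim(X)$ acts on $\Lambda(X)$.}

Let $p:W\to X$ be a modification, with $W$ a K\"ahler manifold. The classes of the exceptional prime divisors form a basis of a complement to $p^*\mathrm H^2(X,\Q)$ in $\mathrm H^2(W,\Q)$. We have $K_W=p^*K_X+E$, where $E$ is exceptional and contains each exceptional prime divisor with a positive coefficient.

Let $R$ be a closed positive current in the big class $K_W+\varepsilon p^*\{\omega\}$. Then $R-p^*p_*R$ is an exceptional $\R$-divisor by the support theorem. Its class is $\{E\}$, so it equals $[E]$. Thus the closed positive currents in this class are exactly the currents $p^*R'+[E]$, with $R'$ closed and positive in $K_X+\varepsilon\{\omega\}$. By \ref{zariski}(a,b), $\nu(K_W,D)\ge\mult_DE>0$ if $D$ is exceptional, and $\nu(K_W,D)=\nu(K_X,p(D))$ otherwise. So $\Sigma(W)$ consists of the exceptional prime divisors and the strict transforms of the members of $\Sigma(X)$. Hence $p^*$ and $p_*$ induce mutually inverse isomorphisms between $\Lambda(X)$ and $\Lambda(W)$.

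For $g\in\Bim(X)$, take a K\"ahler resolution $W$ of its graph, with projections $p$ and $q=g\circ p$. Then $p_*q^*$ induces the automorphism $(p^*)^{-1}q^*$ of $\Lambda(X)$. Passing to common resolutions shows that this defines a right action of $\Bim(X)$. Let $\Gamma$ be its kernel. By Minkowski's theorem, $[G:G\cap\Gamma]$ is bounded for finite $G\subset\Bim(X)$.

\smallskip
{\bf Step 2.} {\sl The graphs of the elements of $\Gamma$ have bounded volume.}

For $g\in\Gamma$, the class $\alpha_g$ of the positive current $p_*q^*\omega$ lies in $\{\omega\}+\sum_{D\in\Sigma(X)}\R\{D\}$. This current is smooth outside a set of codimension at least $2$, so $\nu(\alpha_g,D)=0$ for all $D$.

Suppose that the classes $\alpha_g$ are unbounded. Dividing by their norms and passing to a limit, we obtain a pseudoeffective class $\alpha\ne0$ with $\nu(\alpha,D)=0$ for all $D$ and $\alpha=\{E_+\}-\{E_-\}$. Here $E_\pm$ are effective $\R$-divisors supported on $\Sigma(X)$ without common components. By \ref{zariski}(a,c),
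$$\mult_DE_+=\nu(\{E_+\},D)\le\nu(\alpha,D)+\nu(\{E_-\},D)=\mult_DE_-$$
for all $D$. So $E_+=0$. Then both $\alpha$ and $-\alpha$ are pseudoeffective, and $\alpha=0$. This contradiction shows that the $\alpha_g$ are bounded.

Put $d_k=\int_W(p^*\omega)^{n-k}\wedge(q^*\omega)^k>0$. The number $d_0$ does not depend on $g$, and $d_1=\alpha_g\cdot\{\omega\}^{n-1}$ is bounded. The Khovanskii--Teissier inequalities $d_k^2\ge d_{k-1}d_{k+1}$ \cite{Gr} give $d_k\le d_0(d_1/d_0)^k$. So the volume $\frac1{n!}\sum_k\binom nkd_k$ of the graph is bounded.

\smallskip
{\bf Step 3.} {\sl $\Gamma$ contains a complex torus $T$ as a subgroup of finite index.}

Identify the elements of $\Gamma$ with their graphs. Let $\mathcal C$ be the union of those connected components of the Barlet space of $n$-cycles on $X\times X$ that meet $\Gamma$. The cohomology class of a cycle, and hence its volume, is constant on each component. By Step 2 and the compactness of the space of cycles of bounded volume \cite{Lie}, $\mathcal C$ is compact.

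A reduced irreducible cycle in $\mathcal C$ has the same class as the graph of an element of $\Gamma$. It therefore has degree $1$ over both factors, and it is the graph of a bimeromorphic map that acts trivially on $\Lambda(X)$. So it lies in $\Gamma$. The other cycles in $\mathcal C$ are the sums of two nonzero effective cycles. They form an analytic subset, since addition of cycles is holomorphic and proper. Thus $\Gamma$ is Zariski open in $\mathcal C$. For $g,h,k\in\Gamma$, one has $k=g\circ h$ if and only if for every $x\in X$ there are $y,z\in X$ such that $(x,y)$, $(y,z)$ and $(x,z)$ lie on the graphs of $h$, $g$ and $k$ respectively. By Remmert's proper mapping theorem this is an analytic condition. So the group law is constructible, and Subsection \ref{mero} applies.

Suppose that $B$ is a complex torus, $\C$ or $\C^*$, constructibly embedded in $\Gamma$. Let $\bar B$ be $B$ in the first case and $\C\Pb^1$ in the others. Pulling back the universal cycle, we get a meromorphic map
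$$\sigma:\bar B\times X\dashrightarrow X\quad\text{with}\quad\sigma(t,\cdot)=t\ \text{ for general }t\in B.$$
For $B=\C$ or $\C^*$ this map would make $X$ uniruled. So the linear algebraic group in Subsection \ref{mero} is trivial, and the subgroup of finite index is a torus $T$. From now on $\sigma$ denotes the above map for $B=T$.

\smallskip
{\bf Step 4.} {\sl $T$ acts holomorphically on a model of $X$.}

We use a version of Weil's regularization in terms of cycles. For general $x\in X$, the graph $Z_x\subset T\times X$ of $t\mapsto\sigma(t,x)$ is the fiber over $x$ of the graph of $\sigma$. So $x\mapsto Z_x$ is a meromorphic map $\Phi$ from $X$ to the Barlet space of $T\times X$. Let $X_1$ be its image. For a fixed general $t_0\in T$ and general $x$, the cycle $Z_x$ determines $t_0(x)$ and hence $x$. Thus $\Phi:X\dashrightarrow X_1$ is bimeromorphic.

Let $s\in T$ act on $T\times X$ by $(t,y)\mapsto(t-s,y)$. This induces a holomorphic action on the Barlet space. The identity $\sigma(t,s(x))=\sigma(t+s,x)$ shows that $\Phi$ is equivariant, so $T$ acts holomorphically on $X_1$. The compact space $X_1$ is K\"ahler, because the Barlet space of a K\"ahler manifold is K\"ahler \cite{Va,BV}. The canonical resolution $X'\to X_1$ \cite{BM} is projective and $T$-equivariant. Hence $X'$ is a model of $X$, and $T\subset\Aut^0(X')$ under the identification $\Bim(X)=\Bim(X')$. By Steps 1 and 3, $[G:G\cap T]$ is bounded for finite $G\subset\Bim(X')$. So $X'$ is adapted.
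\end{proof}

\begin{thebibliography}{99}

\bibitem{BZ1} T. Bandman, Yu.G. Zarhin, {\em Jordan groups, conic bundles and abelian varieties}. Algebr. Geom. {\bf 4} (2017), 229--246.

\bibitem{BZ2} T. Bandman, Yu.G. Zarhin, {\em Bimeromorphic automorphism groups of certain $\Pb^1$-bundles}. Eur. J. Math. {\bf 7} (2021), 641--670.

\bibitem{BZ3} T. Bandman, Yu.G. Zarhin, {\em Automorphism groups of $\Pb^1$-bundles over a non-uniruled base}. Russian Math. Surveys {\bf 78} (2023), 1--64.

\bibitem{BV} D. Barlet, J. Varouchas, {\em Fonctions holomorphes sur l'espace des cycles}. Bull. Soc. Math. France {\bf 117} (1989), 327--341.

\bibitem{BM} E. Bierstone, P. Milman, {\em Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant}. Invent. Math. {\bf 128} (1997), 207--302.

\bibitem{Bi} C. Birkar, {\em Singularities of linear systems and boundedness of Fano varieties}. Ann. of Math. {\bf 193} (2021), 347--405.

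\bibitem{BL} C. Birkenhake, H. Lange, Complex Tori. Birkh\"auser, Boston, 1999.

\bibitem{Bou} S. Boucksom, {\em Divisorial Zariski decompositions on compact complex manifolds}. Ann. Sci. \'Ecole Norm. Sup. {\bf 37} (2004), 45--76.

\bibitem{Fu} A. Fujiki, {\em On automorphism groups of compact K\"ahler manifolds}. Invent. Math. {\bf 44} (1978), 225--258.

\bibitem{Go} A. Golota, {\em Jordan property for groups of bimeromorphic automorphisms of compact K\"ahler threefolds}. Sb. Math. {\bf 214} (2023); arXiv:2112.02673.

\bibitem{Gr} M. Gromov, {\em Convex sets and K\"ahler manifolds}. In: Advances in Differential Geometry and Topology, World Scientific, 1990, 1--38.

\bibitem{Ha} M. Hanamura, {\em Structure of birational automorphism groups, I: non-uniruled varieties}. Invent. Math. {\bf 93} (1988), 383--403.

\bibitem{Lie} D. Lieberman, {\em Compactness of the Chow scheme: applications to automorphisms and deformations of K\"ahler manifolds}. Lecture Notes in Math. {\bf 670}, Springer, 1978, 140--186.

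\bibitem{Mum} D. Mumford, Abelian Varieties, 2nd edition. Oxford University Press, 1974.

\bibitem{Ou} W. Ou, {\em A characterization of uniruled compact K\"ahler manifolds}. arXiv:2501.18088.

\bibitem{PiS} A. Pillay, T. Scanlon, {\em Meromorphic groups}. Trans. Amer. Math. Soc. {\bf 355} (2003), 3843--3859; arXiv:math/0005023.

\bibitem{Popov} V.L. Popov, {\em On the Makar-Limanov, Derksen invariants, and finite automorphism groups of algebraic varieties}. CRM Proc. Lecture Notes {\bf 54} (2011), 289--311.

\bibitem{PS1} Yu. Prokhorov, C. Shramov, {\em Jordan property for groups of birational selfmaps}. Compos. Math. {\bf 150} (2014), 2054--2072.

\bibitem{PS2} Yu. Prokhorov, C. Shramov, {\em Jordan property for Cremona groups}. Amer. J. Math. {\bf 138} (2016), 403--418.

\bibitem{PS3} Yu. Prokhorov, C. Shramov, {\em Finite groups of bimeromorphic selfmaps of uniruled K\"ahler threefolds}. Izv. Math. {\bf 84} (2020), 978--1001; arXiv:1910.12334.

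\bibitem{Sh} C. Shramov, {\em Fiberwise bimeromorphic maps of conic bundles}. Internat. J. Math. {\bf 30} (2019), 1950059; arXiv:1908.00750.

\bibitem{Ue} K. Ueno, Classification Theory of Algebraic Varieties and Compact Complex Spaces. Lecture Notes in Math. {\bf 439}, Springer, 1975.

\bibitem{Va} J. Varouchas, {\em K\"ahler spaces and proper open morphisms}. Math. Ann. {\bf 283} (1989), 13--52.

\bibitem{Xu} J. Xu, {\em Finite $p$-groups of birational automorphisms and characterizations of rational varieties}. arXiv:1809.09506.

\bibitem{Z1} Yu.G. Zarhin, {\em Theta groups and products of abelian and rational varieties}. Proc. Edinb. Math. Soc. {\bf 57} (2014), 299--304.

\bibitem{Z2} Yu.G. Zarhin, {\em Complex tori, theta groups and their Jordan properties}. Proc. Steklov Inst. Math. {\bf 307} (2019), 22--50; arXiv:1902.06184.

\end{thebibliography}

\end{document}
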